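\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathcal L}
\newcommand{\spandsp}{\qquad\text{and}\qquad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Stability and negative correlation in forests]
{Stability does not imply negative correlation\\ in random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two edges of a graph are conjectured to be negatively correlated in
a random spanning forest. Purbhoo has proved this for adjacent edges. He
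reduced the remaining case to the existence of a matrix pencil and a
stability-preserving linear map satisfying conditions that do not
involve the graph, and left open whether such a pair exists. We prove
that it does not, for pencils of any length and with any number of
auxiliary vertices. Approximate solutions cannot give a correlation
constant smaller than $51311/51200$. The obstruction is the complete
graph on four vertices in which two opposite edges share a random
weight. Whatever graph is attached to it, the resulting model has a
stable determinantal transform and a Lorentzian homogenized forest
polynomial, and adjacent edges are negatively correlated.
Nevertheless, two disjoint edges can be positively correlated.
\end{abstract}

\maketitle

\section{Introduction}

Give the edges of a finite graph $G$ positive weights $y_e$, and choose
a forest $K$ in $G$ with probability proportional to $\prod_{e\in K}y_e$.
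A conjecture going back to Kahn \cite{ka:nlm}, Pemantle \cite{pe:ttn}
and Grimmett and Winkler \cite{grwi:nau} asserts that the inequality
\begin{equation}\label{eq:theta}
\Pr(e,f\in K)\,\leq\,\Theta\,\Pr(e\in K)\Pr(f\in K)
\end{equation}
holds with $\Theta=1$, for all distinct edges $e$ and $f$; see also
\cite{sewe:ncg}. The Lorentzian property of the homogenized forest
polynomial (\cite{alov:lcp}, \cite{brhu:lp}) gives $\Theta=2$.

Further progress has come from stable polynomials. Purbhoo
\cite{pu:ncs} associated with each weighted graph a polynomial in the
entries of a matrix indexed by its vertices, and showed that this
polynomial is stable on pencils of positive semidefinite matrices. From
this he deduced the conjecture for adjacent edges, and
\eqref{eq:theta} with $\Theta\approx1.6952$ for all pairs. Leake and Li
\cite{leli:bbm}, who also use a real stable polynomial, obtained
$\Theta=4/3$.

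The main result of \cite{pu:ncs} is a reduction of the whole conjecture
to a question about four vertices. The conjecture holds if there are a
pencil $A(\z)$ of $4\times4$ matrices and a stability-preserving linear
map $\Psi$ that together satisfy certain coefficient inequalities, one
set for each of the fifteen partitions of the endpoints of $e$ and $f$.
Purbhoo found such a pair in the adjacent case and an approximate one
in the disjoint case. He left open whether an exact one exists.

In this article we answer that question in the negative, and show that
the conjecture cannot be reached through a sequence of approximate
solutions either. We do not settle the conjecture itself: our example
is an average of weighted graphs, not a graph.

The example is the complete graph on $\{1,2,3,4\}$ in which the edges
$13$, $14$, $23$ and $24$ have weight $1/9$, while $12$ and $34$ have a
common weight $u$, averaged over an interval with midpoint $1/3$. The
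shared weight creates positive correlation between the two sides, and
the other four edges work against it. We choose these four edges heavy
enough to make the model stable, but too light to cancel the
correlation.

After collecting the facts we need about stable and Lorentzian
polynomials in Section \ref{sec:prelim}, we describe Purbhoo's
polynomial in Section \ref{sec:transform} for an arbitrary weighting of
the partitions of a set, and express the addition of an edge as a
differential operator. In Section \ref{sec:law} we show that the
operator belonging to our example is, apart from translations, a
polynomial in just four commuting derivatives. Its stability then
follows from four sums of squares. We prove the Lorentzian property in
Section \ref{sec:lor}. In Section \ref{sec:main} we compute the
correlation and deduce our main result, Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

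Graphs are finite and may have loops and parallel edges. A {\it forest}
is a set of edges containing no cycle, and the {\it forest polynomial}
of $G$ is
$$
F(G;\y)\,=\,\sum_K\,\prod_{e\in K}y_e,
$$
where the sum is over all forests of $G$. If $\pi$ is a partition of
the vertex set, then $G/\pi$ denotes the graph obtained by identifying
the vertices in each block of $\pi$ and keeping all edges.

A real polynomial is {\it stable} if it is identically zero, or if it
does not vanish when all of its variables have positive imaginary part.
If $g$ is multiaffine and $v,w$ are two of its variables, we write
$g=g_0+vg_v+wg_w+vw\,g_{vw}$, with the four coefficients free of $v$
and $w$, and put
$$
\Delta_{vw}\,g\,=\,g_vg_w-g_0g_{vw}
\,=\,(\partial_vg)(\partial_wg)-g\,\partial_v\partial_wg.
$$
When $g$ is the generating polynomial of a random set, this
{\it Rayleigh difference} is nonnegative at a positive point precisely
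when the two corresponding elements are negatively correlated there.

We use the following known results.

\begin{pro}\label{pro:stable}
\
\begin{enumerate}[(i)]
\item If $A_0$ is Hermitian and $B_1,\dots,B_m$ are positive
semidefinite Hermitian matrices, then $\det(A_0+z_1B_1+\cdots+z_mB_m)$
is stable {\rm(\cite{bobr:asp})}.
\item If $g$ and $h$ are stable, then so is
$g(\partial/\partial z_1,\dots,\partial/\partial z_k)\,h$
{\rm(\cite{liso:gly}, \cite{bobr:mps})}.
\item Setting a variable equal to a real number preserves stability
{\rm(Hurwitz's theorem)}.
\item A real multiaffine polynomial is stable if and only if all of its
Rayleigh differences are nonnegative at all real points
{\rm(\cite{br:hpp})}.
\end{enumerate}
\end{pro}

Part (ii) is often stated with $-\partial/\partial z_i$ in place of
$\partial/\partial z_i$. For real $g$ the two forms are equivalent,
since $g(\z)$ is stable if and only if $g(-\z)$ is.

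We refer to \cite{brhu:lp} for the definition of Lorentzian
polynomials. Let $N$ denote the linear operator that divides each
monomial $w^\alpha$ by $\alpha!$.

\begin{pro}[\cite{alov:lcp}, \cite{brhu:lp}]\label{pro:lor}
\
\begin{enumerate}[(i)]
\item If $G$ has $m$ edges, then $w_0^{\,m}F(G;\y/w_0)$ is Lorentzian.
\item Substituting linear forms with nonnegative coefficients for the
variables preserves the Lorentzian property.
\item If $N(g)$ and $N(h)$ are Lorentzian, then so is $N(gh)$.
\item A Lorentzian polynomial and all of its nonzero partial
derivatives are log-concave on the positive orthant.
\end{enumerate}
\end{pro}

\section{The determinantal transform}\label{sec:transform}

For graphs, the results of this section are due to Purbhoo
\cite[\S\S3--5 and Theorem 1.2]{pu:ncs}. The edge operator in Lemma
\ref{lem:edge} is a form of the fermionic representation of forests in
\cite{cjsss:fft}. We include proofs because we need the statements for
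weightings that are not assumed to come from graphs.

\begin{dfn}
A {\it law} on a finite set $V$ is a family $\mu=(\mu_\pi)$ of
nonnegative numbers indexed by the partitions of $V$. If $G$ is a graph
with vertex set $V$, then the forest polynomial of $G$ {\it relative
to} $\mu$ is
$$
F(\mu,G;\y)\,=\,\sum_\pi\mu_\pi\,F(G/\pi;\y).
$$
\end{dfn}

We regard a law on $V$ as a law on any larger set by adding singleton
blocks. Given nonnegative edge weights on $G$, we define a law $\mu*G$
as follows. Each pair consisting of a partition $\pi$ and a forest $K$
of $G/\pi$ contributes $\mu_\pi\prod_{e\in K}y_e$ to the partition
obtained from $\pi$ by merging blocks along the edges of $K$. If $\mu$
is the unit mass on the partition into singletons, we call $\mu*G$ the
{\it law of} $G$. When $\mu$ is the law of a weighted graph $H$, the
polynomial $F(\mu,G;\y)$ is the forest polynomial of the edge-disjoint
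union of $H$ and $G$, with the weights on $H$ held fixed.

Let $A$ be a matrix of variables with rows and columns indexed by $V$,
and let $P_\pi$ be the $0/1$ matrix whose rows are the indicator
vectors of the blocks of $\pi$. We put
$$
D_\pi(A)\,=\,\det(I+P_\pi AP_\pi^{\mathsf T})\spandsp
\Omega_\mu(A)\,=\,\sum_\pi\mu_\pi D_\pi(A),
$$
and call $\Omega_\mu$ the {\it determinantal transform} of $\mu$. For
$v\in\R^V$, let $\partial_v$ denote differentiation with respect to $A$
in the direction $vv^{\mathsf T}$. We write $\eps_i$ for the standard
basis vectors and abbreviate $\partial_{\eps_i}$ to $\partial_i$. All
of these operators commute.

Suppose that $M=I+P_\pi AP_\pi^{\mathsf T}$ is invertible, and let $U$
be the matrix with columns $P_\pi v_1,\dots,P_\pi v_k$. Then
$$
\det\bigl(M+U\diag(\z)\,U^{\mathsf T}\bigr)\,=\,
\det M\cdot\det\bigl(I+\diag(\z)\,U^{\mathsf T}M^{-1}U\bigr),
$$
and comparing coefficients of $z_1\cdots z_k$ gives
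\begin{equation}\label{eq:gram}
\partial_{v_1}\cdots\partial_{v_k}D_\pi(A)\,=\,
\det M\cdot\det(U^{\mathsf T}M^{-1}U).
\end{equation}
Let $\cl$ be the real span of the polynomials $D_\pi$ and all of their
iterated derivatives under the operators $\partial_v$.

\begin{lem}\label{lem:nil}
If $v_1,\dots,v_k$ are linearly dependent, then
$\partial_{v_1}\cdots\partial_{v_k}=0$ on $\cl$. In particular,
$\partial_v^2=0$ on $\cl$, for all $v$.
\end{lem}
\begin{proof}
By Equation \ref{eq:gram}, the polynomial
$\partial_{v_1}\cdots\partial_{v_k}D_\pi$ vanishes wherever $M$ is
invertible, and hence vanishes identically. Since the operators
commute, the same is true with $D_\pi$ replaced by any of its
derivatives.
\end{proof}

From now on, all identities between operators are identities on $\cl$.
For $i,j\in V$, we define
$$
C_{ij}\,=\,\partial_{\eps_i-\eps_j}-\partial_i\partial_j.
$$
By Lemma \ref{lem:nil} we have $C_{ij}^2=0$ and
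\begin{equation}\label{eq:factor}
1+y\,C_{ij}\,=\,(1+y\,\partial_{\eps_i-\eps_j})(1-y\,\partial_i\partial_j).
\end{equation}

\begin{lem}\label{lem:edge}
If $i$ and $j$ lie in the same block of $\pi$, then $C_{ij}D_\pi=0$.
Otherwise $C_{ij}D_\pi=D_{\pi'}$, where $\pi'$ is obtained by merging
their blocks. Consequently,
$$
\Omega_{\mu*G}\,=\,\prod_{e=ij}(1+y_eC_{ij})\,\Omega_\mu,
$$
where the product is over the edges of $G$.
\end{lem}
\begin{proof}
In the first case $P_\pi\eps_i=P_\pi\eps_j$, and both terms of
$C_{ij}D_\pi$ vanish by Equation \ref{eq:gram}.

Suppose that $i$ and $j$ lie in distinct blocks $\alpha$ and $\beta$.
Then $\partial_{\eps_i-\eps_j}D_\pi$ is the coefficient of $z$ in the
determinant of
$M+z(\eps_\alpha-\eps_\beta)(\eps_\alpha-\eps_\beta)^{\mathsf T}$.
After we add row $\beta$ to row $\alpha$, and column $\beta$ to column
$\alpha$, the variable $z$ occurs only in position $(\beta,\beta)$.
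Deleting that row and column leaves the matrix
$I+P_{\pi'}AP_{\pi'}^{\mathsf T}$, with an extra $1$ in the diagonal
entry of the merged block. Its determinant is $D_{\pi'}$ plus the
principal minor of $M$ that omits $\alpha$ and $\beta$, and this minor
is $\partial_i\partial_jD_\pi$.

The last assertion follows by expanding the product.
\end{proof}

\begin{dfn}
A polynomial $\Omega\in\cl$ is {\it matrix-stable} if
$\Omega(A_0+z_1B_1+\cdots+z_mB_m)$ is a stable polynomial in $\z$, for
every Hermitian $A_0$ and all positive semidefinite Hermitian
$B_1,\dots,B_m$. A law $\mu$ on $V$ is {\it stable} if $\Omega_\mu$ is
matrix-stable.
\end{dfn}

The polynomials in this definition have real coefficients, since every
element of $\cl$ is real on Hermitian matrices. By Proposition
\ref{pro:stable}(i), the polynomial $\det(I+A)$ is matrix-stable.

\begin{pro}\label{pro:preserve}
If $g$ is stable and $\Omega\in\cl$ is matrix-stable, then
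$g(\partial_{v_1},\dots,\partial_{v_k})\,\Omega$ is matrix-stable, for
all $v_1,\dots,v_k\in\R^V$. Hence, if $\mu$ is a stable law, then so is
$\mu*G$.
\end{pro}
\begin{proof}
The polynomial
$\Omega(A_0+\sum z_lB_l+\sum w_lv_lv_l^{\mathsf T})$ is stable in $\z$
and $\mathbf w$. Apply $g(\partial/\partial\mathbf w)$ and then set
$\mathbf w=0$; by parts (ii) and (iii) of Proposition
\ref{pro:stable}, the result is stable. This proves the first
statement. The second follows from Lemma \ref{lem:edge} and Equation
\ref{eq:factor}, since $1+yw$ and $1-yw_1w_2$ are stable for $y\geq0$.
\end{proof}

\begin{cor}\label{cor:star}
Suppose that $\mu$ is a stable law on the vertex set of $G$, and that
$r$ is a vertex. If the edges not incident with $r$ are given
nonnegative weights, then $F(\mu,G;\y)$ is stable in the remaining
variables. In particular, $\Delta_{y_ey_f}F(\mu,G;\y)\geq0$ for all
$\y\geq0$, whenever $e$ and $f$ are adjacent.
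\end{cor}
\begin{proof}
Let $e_l=ri_l$, for $1\leq l\leq k$, be the edges at $r$. Let $G'$ be
the graph obtained by deleting them, and put $\nu=\mu*G'$. For
$L\subseteq\{1,\dots,k\}$, Equation \ref{eq:gram} shows that
$\partial_r\prod_{l\in L}\partial_{i_l}D_\pi(0)$ equals $1$ if $r$ and
the vertices $i_l$, for $l\in L$, lie in pairwise distinct blocks of
$\pi$, and equals $0$ otherwise. The former is the condition for
$\{e_l: l\in L\}$ to be a forest in $G/\pi$. Hence
$$
F(\mu,G;\y)\,=\,(\partial_r\Omega_\nu)
\Bigl(\sum_ly_{e_l}\,\eps_{i_l}\eps_{i_l}^{\mathsf T}\Bigr),
$$
which is stable by Proposition \ref{pro:preserve}. The last statement
follows from Proposition \ref{pro:stable}(iv).
\end{proof}

\section{A stable law on four vertices}\label{sec:law}

\begin{dfn}\label{dfn:kappa}
For $u\geq0$, let $\kappa_u$ be the law of the complete graph on
$\{1,2,3,4\}$ in which the edges $12$ and $34$ have weight $u$ and the
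other four edges have weight $1/9$. We define
$$
\kappa\,=\,\frac1{|J|}\int_J\kappa_u\,du,
\qquad\text{where}\qquad
J\,=\,\Bigl[\,\frac13-\frac{\sqrt2}6,\ \frac13+\frac{\sqrt2}6\,\Bigr].
$$
\end{dfn}

The interval $J$ consists of positive numbers. The average of $u$ over
$J$ is $1/3$, and the average of $u^2$ is $1/9+1/54=7/54$. The values
of $\kappa_u$ and $\kappa$ are shown in Table \ref{table:law}.

\begin{table}[ht]
\caption{The laws $\kappa_u$ and $\kappa$. Singleton blocks are omitted.}
\label{table:law}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}\hline
partitions & $\kappa_u$, with $y=1/9$ & $\kappa$\\ \hline
all singletons & $1$ & $1$\\
$12$,\ \ $34$ & $u$ & $1/3$\\
$13$,\ \ $14$,\ \ $23$,\ \ $24$ & $y$ & $1/9$\\
$12|34$ & $u^2$ & $7/54$\\
$13|24$,\ \ $14|23$ & $y^2$ & $1/81$\\
$123$,\ \ $124$,\ \ $134$,\ \ $234$ & $2uy+y^2$ & $7/81$\\
$1234$ & $4u^2y+8uy^2+4y^3$ & $70/729$\\ \hline
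\end{tabular}
\end{table}

Each $\kappa_u$ is stable, but an average of stable polynomials need
not be stable. The stability of $\kappa$ rests on the following lemma.

\begin{lem}\label{lem:symbol}
The polynomial
$$
g(a,b,s,t)\,=\,1-\tfrac13ab-at-bs-st-3as-3bt-abs-abt+\tfrac{71}6\,abst
$$
is stable.
\end{lem}
\begin{proof}
We apply Proposition \ref{pro:stable}(iv). Since $g$ is unchanged when
$(a,s)$ is exchanged with $(b,t)$, there are only four Rayleigh
differences to consider. In each of them we write $p$ for the product
of the two remaining variables. Reading off coefficients, and then
completing squares, we have
\begin{align*}
\Delta_{ab}\,g
&\,=\,(3s+t)(s+3t)+(1-p)\bigl(\tfrac13+s+t-\tfrac{71}6p\bigr)\\
&\,=\,2(s-t)^2+\bigl(s+t+\tfrac12-\tfrac12p\bigr)^2
  +\tfrac1{12}(1+4p+139p^2),\\[1ex]
\Delta_{st}\,g
&\,=\,(3a+b+p)(a+3b+p)+\bigl(1-\tfrac13p\bigr)\bigl(1-\tfrac{71}6p\bigr)\\
&\,=\,2(a-b)^2+(a+b+2p)^2+\tfrac1{18}(18-3p+17p^2),\\[1ex]
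\Delta_{as}\,g
&\,=\,\bigl(\tfrac13b+t+p\bigr)(b+t)+(1-3p)\bigl(3+b-\tfrac{71}6p\bigr)\\
&\,=\,\tfrac13\bigl(b+\tfrac32-3p\bigr)^2+\bigl(t+\tfrac12p\bigr)^2
  +\tfrac34(3-22p+43p^2),\\[1ex]
\Delta_{at}\,g
&\,=\,\bigl(\tfrac13b+3s+p\bigr)(3b+s)+(1-p)\bigl(1+b-\tfrac{71}6p\bigr)\\
&\,=\,\bigl(b+\tfrac12+p\bigr)^2+3\bigl(s+\tfrac16p\bigr)^2
  +\tfrac14(3-18p+43p^2).
\end{align*}
The four quadratics in $p$ have discriminants $-540$, $-1215$, $-32$
and $-192$, respectively, and so are positive on $\R$. Hence all four
differences are positive at every real point.
\end{proof}

\begin{thm}\label{thm:stable}
The law $\kappa$ is stable on every finite set $V$ containing
$\{1,2,3,4\}$. The same is therefore true of $\kappa*G$, for every
graph $G$ on $V$ with nonnegative edge weights.
\end{thm}
\begin{proof}
Since $C_{12}^2=C_{34}^2=0$, the average over $J$ of
$(1+uC_{12})(1+uC_{34})$ is
$$
1+\tfrac13(C_{12}+C_{34})+\tfrac7{54}C_{12}C_{34}
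\,=\,\bigl(1+\tfrac13C_{12}\bigr)\bigl(1+\tfrac13C_{34}\bigr)
\bigl(1+\tfrac1{54}C_{12}C_{34}\bigr).
$$
By Lemma \ref{lem:edge} and Equation \ref{eq:factor}, we thus have
$\Omega_\kappa=T\,\Gamma\det(I+A)$, where $T$ is a product of six
operators of the form $1+y\,\partial_{\eps_i-\eps_j}$, and
$$
\Gamma\,=\,\bigl(1+\tfrac1{54}C_{12}C_{34}\bigr)
\bigl(1-\tfrac13\partial_1\partial_2\bigr)
\bigl(1-\tfrac13\partial_3\partial_4\bigr)
\prod_{i\in\{1,2\},\ j\in\{3,4\}}
\bigl(1-\tfrac19\partial_i\partial_j\bigr).
$$
Proposition \ref{pro:preserve} shows that $T$ preserves
matrix-stability. It remains to show that $\Gamma$ does too.

Define the operators
$$
a=\tfrac16\partial_{\eps_1-\eps_2},\qquad
s=\tfrac16\partial_{\eps_1+\eps_2},\qquad
b=\tfrac16\partial_{\eps_3-\eps_4},\qquad
t=\tfrac16\partial_{\eps_3+\eps_4}.
$$
They commute, and each has square zero. The identity
$$
(\eps_1-\eps_2)(\eps_1-\eps_2)^{\mathsf T}+
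(\eps_1+\eps_2)(\eps_1+\eps_2)^{\mathsf T}
\,=\,2\,(\eps_1\eps_1^{\mathsf T}+\eps_2\eps_2^{\mathsf T})
$$
gives $\partial_1+\partial_2=3(a+s)$. Squaring, we obtain
$\partial_1\partial_2=9as$, and hence $C_{12}=3a(2-3s)$. In the same
way, $\partial_3+\partial_4=3(b+t)$, $\partial_3\partial_4=9bt$ and
$C_{34}=3b(2-3t)$.

Since each $\partial_i\partial_j$ has square zero, the product over
$i$ and $j$ in $\Gamma$ is
$$
\exp\bigl(-(a+s)(b+t)\bigr)\,=\,1-(a+s)(b+t)+2abst.
$$
Multiplying by $(1-3as)(1-3bt)$ gives
$$
1-(a+s)(b+t)-3as-3bt+11abst.
$$
The remaining factor of $\Gamma$ is
$$
1+\tfrac16ab(2-3s)(2-3t)\,=\,1+\tfrac23ab-abs-abt+\tfrac32abst.
$$
When the last two expressions are multiplied, the only nonzero product
of two nonconstant terms is $(-st)(\tfrac23ab)$. The coefficient of
$abst$ in $\Gamma$ is therefore $11+\frac32-\frac23=\frac{71}6$, and
$\Gamma=g(a,b,s,t)$, where $g$ is the polynomial of Lemma
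\ref{lem:symbol}. Rescaling the variables of $g$ by $1/6$ does not
affect its stability, so the result follows from Proposition
\ref{pro:preserve}.
\end{proof}

\section{Log-concavity}\label{sec:lor}

Theorem \ref{thm:stable} depends only on the mean and variance of $u$.
We took $u$ to be uniformly distributed because integration in one
variable preserves the Lorentzian property.

\begin{pro}\label{pro:logconcave}
If $G$ is a graph with $m$ edges whose vertex set contains
$\{1,2,3,4\}$, then $w_0^{\,m+7}F(\kappa,G;\y/w_0)$ is Lorentzian. In
particular, $F(\kappa,G;\y)$ and all of its nonzero partial derivatives
are log-concave on the positive orthant.
\end{pro}
\begin{proof}
Add to $G$ six new edges forming a complete graph on $\{1,2,3,4\}$, and
take the homogenized forest polynomial of the resulting graph.
Substitute $u_0w_0+u$ for the variables of the new edges $12$ and $34$,
where $u_0>0$ is the left endpoint of $J$. Substitute $w_0/9$ for the
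variables of the other four new edges. By parts (i) and (ii) of
Proposition \ref{pro:lor}, the polynomial so obtained,
$$
Q(w_0,u,\y)\,=\,w_0^{\,m+6}\,F(\kappa_{u_0+u/w_0},G;\y/w_0),
$$
is Lorentzian. Since $N(u)=u$ is Lorentzian, part (iii) shows that
$$
N\bigl(u\cdot N^{-1}(Q)\bigr)\,=\,\int_0^uQ(w_0,v,\y)\,dv
$$
is Lorentzian as well. Substituting $u=|J|\,w_0$ in this integral gives
$|J|\,w_0^{\,m+7}F(\kappa,G;\y/w_0)$. The last statement follows from
part (iv), on setting $w_0=1$.
\end{proof}

\section{Positive correlation and nonexistence}\label{sec:main}

Let $V$ be a finite set containing $\{1,2,3,4\}$, and let $H$ be the
graph on $V$ whose only edges are $e=12$ and $f=34$.

\begin{pro}\label{pro:positive}
The forest polynomial of $H$ relative to $\kappa$ is
$$
F(\kappa,H;\y)\,=\,Z+X(y_e+y_f)+Wy_ey_f,
$$
where $Z=3947/1458$, $X=160/81$ and $W=13/9$. Hence
\begin{equation}\label{eq:ratio}
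\frac{ZW}{X^2}\,=\,\frac{51311}{51200}\,>\,1.
\end{equation}
\end{pro}
\begin{proof}
We use Table \ref{table:law}. The constant term is the total mass of
$\kappa$, so
$$
Z\,=\,1+\tfrac23+\tfrac49+\tfrac7{54}+\tfrac2{81}+\tfrac{28}{81}
+\tfrac{70}{729}\,=\,\tfrac{3947}{1458}.
$$
The coefficient of $y_e$ is the mass of the partitions that separate
$1$ from $2$, so
$$
X\,=\,1+\tfrac13+\tfrac49+\tfrac2{81}+\tfrac{14}{81}\,=\,\tfrac{160}{81}.
$$
By symmetry, this is also the coefficient of $y_f$. Finally,
$\{e,f\}$ is a forest in $H/\pi$ only for the partitions in the first
and third rows of the table, so $W=1+\frac49$. Thus
$ZW=51311/13122$ and $X^2=51200/13122$.
\end{proof}

The edges $e$ and $f$ are therefore strictly positively correlated,
whatever their weights. As $y_e$ and $y_f$ tend to zero, the ratio of
$\Pr(e,f\in K)$ to $\Pr(e\in K)\Pr(f\in K)$ tends to $ZW/X^2$.

We now recall the conditions of \cite[\S6]{pu:ncs}. We insert a
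parameter $\Theta$ in order to treat approximate solutions at the same
time, and we allow $V$ to contain auxiliary vertices. For each
partition $\pi$ of $V$, write
$$
F(H/\pi;\y)\,=\,a'_\pi\,y_ey_f+b'_\pi\,y_e+c'_\pi\,y_f+d'_\pi.
$$

\begin{dfn}\label{dfn:cert}
For $\Theta\geq1$, a {\it $\Theta$-certificate} on $V$ consists of a
pencil $A(\z)=z_1B_1+\cdots+z_mB_m$, where the $B_l$ are positive
semidefinite Hermitian $V\times V$ matrices of rank one, and a linear
map $\Psi\colon\R[\z]\to\R[y_e,y_f]$, with the following two
properties.
\begin{enumerate}[(I)]
\item For every partition $\pi$ of $V$, we have
$$
\Psi D_\pi(A(\z))\,=\,a_\pi\,y_ey_f+b_\pi\,y_e+c_\pi\,y_f+d_\pi,
$$
where the coefficients are nonnegative and satisfy
$\Theta a_\pi\geq a'_\pi$, $b_\pi\leq b'_\pi$, $c_\pi\leq c'_\pi$ and
$d_\pi\geq d'_\pi$.
\item The map $\Psi$ sends every stable multiaffine polynomial with
nonnegative coefficients and degree at most $|V|$ to a stable
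polynomial.
\end{enumerate}
\end{dfn}

For $\Theta=1$ and $V=\{1,2,3,4\}$ these are Purbhoo's conditions (I)
and (II), and \cite[Lemma 6.1]{pu:ncs} states that the existence of
such a certificate implies the conjecture for disjoint edges. The same
argument shows that a $\Theta$-certificate implies \eqref{eq:theta}.

\begin{thm}\label{thm:main}
If a $\Theta$-certificate exists, on any set $V$ and with any number
$m$ of variables, then $\Theta\geq51311/51200$. In particular, for
disjoint edges there are no pencil and linear map satisfying Purbhoo's
conditions.
\end{thm}
\begin{proof}
Let $h(\z)=\Omega_\kappa(A(\z))$, and write $B_l=v_lv_l^*$. For each
partition $\pi$ we have
$$
D_\pi(A(\z))\,=\,\det\bigl(I+\diag(\z)\,U^*U\bigr),
$$
where $U$ has columns $P_\pi v_1,\dots,P_\pi v_m$. This polynomial is
multiaffine, and its coefficients are the principal minors of the
positive semidefinite matrix $U^*U$, whose rank is at most $|V|$. Hence
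$h$ is multiaffine, with nonnegative coefficients and degree at most
$|V|$. By Theorem \ref{thm:stable}, it is stable.

Condition (II) now implies that $\Psi h=ay_ey_f+by_e+cy_f+d$ is stable,
and so $ad\leq bc$, by Proposition \ref{pro:stable}(iv). Multiplying
the inequalities in (I) by $\kappa_\pi$ and summing over $\pi$, we
obtain
$$
\Theta a\geq W,\qquad 0\leq b\leq X,\qquad 0\leq c\leq X
\spandsp d\geq Z.
$$
Therefore $ZW\leq\Theta\,ad\leq\Theta\,bc\leq\Theta X^2$, and the
result follows from Equation \ref{eq:ratio}.
\end{proof}

The obstruction is not confined to certificates of this form. Combining
Theorem \ref{thm:stable}, Corollary \ref{cor:star} and Propositions
\ref{pro:logconcave} and \ref{pro:positive}, we obtain the following.

\begin{cor}\label{cor:barrier}
Consider the laws $\mu$ on $\{1,2,3,4\}$ such that, for every graph $G$
containing these four vertices and all nonnegative edge weights,
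\begin{enumerate}[(i)]
\item the law $\mu*G$ is stable;
\item some homogenization of $F(\mu,G;\y)$ is Lorentzian; and
\item the Rayleigh difference of $F(\mu,G;\y)$ at any two adjacent
edges is nonnegative.
\end{enumerate}
If Inequality \ref{eq:theta} holds for the random forest with
generating polynomial $F(\mu,H;\y)$, for all such nonzero $\mu$ and all
positive $\y$, then $\Theta\geq51311/51200$.
\end{cor}

A proof of the conjecture must therefore use some property of the laws
of graphs that does not follow from these three, and that $\kappa$ does
not have. We do not know whether $\kappa$, up to scale, is a limit of
laws induced on four vertices by weighted graphs. If it is, then
Proposition \ref{pro:positive} shows that the conjecture is false.

\end{document}
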